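\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\N}{\mathbb{N}}

\title[Sequences with finite range in $\atr$]{A short proof in $\atr$ of Nash-Williams' Theorem on sequences with finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nash-Williams proved in 1965 that the transfinite sequences with finite range over a well quasi-order are well quasi-ordered by embeddability. Pakhomov and Sold\`a showed that this is provable in $\atr$, by way of a cumulative hierarchy with urelements, a weak set theory and a forcing argument.

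We give a short proof that takes place directly in second-order arithmetic. It deals only with segments of the given sequences, and it quotes only Higman's Lemma and the open Ramsey theorem. Read in ordinary set theory, the same proof applies to sequences of arbitrary ordinal length.
\end{abstract}

\maketitle

\section{Introduction}

An infinite sequence $q_0,q_1,\dots$ in a quasi-order $Q$ is \emph{bad} if there are no $i<j$ with $q_i\leq_Q q_j$, and $Q$ is a \emph{well quasi-order} (wqo) if it contains no such sequence. By Higman's Lemma \cite{higman}, the finite sequences over a wqo form a wqo under embeddability. Rado \cite{rado} showed that this can fail for sequences of length $\omega$. It remains true, however, if each sequence takes only finitely many values. Erd\H{o}s and Rado \cite{erdos-rado} proved this for lengths below any fixed $\alpha<\omega^\omega$ (see \cite{chopra-pakhomov} for a recent quantitative study), and Nash-Williams \cite{nw65} proved it for all lengths. He later showed that the restriction on the range can be dropped when $Q$ is a better quasi-order \cite{nw68}.

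In reverse mathematics, the work of Shore \cite{shore} (see also Freund and Manca \cite{freund-manca}) shows that the theorem on finite range requires arithmetical transfinite recursion. Montalb\'an \cite[Question 23]{montalban} asked for its exact strength, and Pakhomov and Sold\`a \cite{ps} proved that $\atr$ suffices. They have since obtained the theorem of \cite{nw68} in $\atr$ as well \cite{ps2}, building on \cite{ps} and on a reduction due to Marcone \cite{marcone}. Our aim is a simpler proof of the main result of \cite{ps}, which is Theorem \ref{thm:main} below.

The proof in \cite{ps} translates back and forth between sequences and a cumulative hierarchy with urelements from $Q$, and relates both to the theory of $\alpha$-wqo's. From this, and from the fact that finite orders are better quasi-orders, it deduces that sequences with finite range are finite sums of indecomposable ones. Only then does it turn to the theorem itself. The argument is carried out in a primitive recursive set theory with a global enumerating function. It reaches $\atr$ through a forcing that removes this function, followed by an interpretation.

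None of this apparatus is needed here, for three reasons.
\begin{itemize}
\item We compare only segments of the countably many given sequences. A segment is coded by two numbers, and a single transfinite recursion makes embeddability between segments a set. The same recursion shows that a failure of embeddability at a limit length is already visible on a bounded part, so we never glue infinitely many embeddings (Section \ref{sec:segments}).
\item One binary operation on segments takes the place of the hierarchy and of the translations. Iterating it, and applying Ramsey's theorem to the result, shows that segments form a wqo as long as they and their subsegments have indecomposable tails (Section \ref{sec:regular}).
\item The existence of indecomposable tails needs no separate theory. It follows from this conditional statement by looking at a counterexample that ends as early as possible. Having an indecomposable tail is an arithmetical property, so no strong minimality principle is involved (Section \ref{sec:main}).
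\end{itemize}
We do not recover the structural results of \cite{ps} on $\alpha$-wqo's, which are of independent interest.

The ingredients have precedents, and our contribution lies in how they are combined. Treating indecomposable sequences first and then applying Higman's Lemma is a classical plan, followed in \cite{marcone,ps} and, for linear orders, by Laver \cite{laver}. The greedy embedding is taken from \cite[Lemma 3.4]{marcone}, and Lemma \ref{lem:step} is a relative of \cite[Lemma 3.9]{marcone}. The recursion along the shift in Proposition \ref{prop:regular} goes back to Nash-Williams (see \cite{pequignot} for an exposition). From \cite{ps} we borrow two ideas: to record the time at which this recursion stops, and to use Ramsey's theorem and the finiteness of the ranges to stabilize its final value.

\section{Preliminaries}

\subsection{The theory $\atr$}

Our reference for second-order arithmetic is \cite{simpson}. Recall that $\atr$ extends $\aca$ by arithmetical transfinite recursion along well-orders, and that $\aca$ proves arithmetical transfinite induction \cite[Section V.2]{simpson}. Whenever we choose a number satisfying an arithmetical condition, we take the least one. Sequences of such choices therefore exist in $\aca$.

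\subsection{Basic definitions}

A \emph{quasi-order} is a set $Q\subseteq\N$ with a reflexive and transitive relation $\leq_Q$.

\begin{Definition}
($\rca$) A \emph{transfinite sequence} over $Q$ is a function $u$ from a countable well-order to $Q$. It has \emph{finite range} if its values are bounded as natural numbers. An \emph{embedding} of $u$ into $v$ is a strictly increasing map $h$ from the domain of $u$ to that of $v$ such that $u(x)\leq_Q v(h(x))$ for all $x$. We write $u\preceq v$ if there is one.
\end{Definition}

The letters $X,Y,H$ stand for infinite subsets of $\N$, which we identify with their increasing enumerations, and $[\N]^\omega$ is the class of these sets. We write $X^-$ for $X$ without its first element, and $X^\circ$ for $X$ without its second element.

A map $g\colon[\N]^\omega\to\N$ is \emph{continuous} if it is given by a function on a set of finite sequences that contains exactly one prefix of each $X$, the value at that prefix being $g(X)$. For continuous $g$, conditions such as $g(X)<g(X^\circ)$ are $\Sigma^0_1$ in $X$.

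\subsection{Two quoted theorems}

The first result is due to Higman \cite{higman}. For its provability in $\aca$, see \cite[Section 4]{simpson-hilbert} and \cite[Theorem 3]{clote}.

\begin{Theorem}[Higman's Lemma]
($\aca$) If $P$ is a wqo, then the finite sequences over $P$ form a wqo under $\preceq$.
\end{Theorem}

The second is \cite[Theorem V.9.7]{simpson}, transferred from $\N$ to $Y$ along the enumeration of $Y$. We need only its clopen case, which originates in \cite{nw65}.

\begin{Theorem}[Open Ramsey theorem]
($\atr$) Let $\varphi(X)$ be a $\Sigma^0_1$ formula, possibly with parameters. Every infinite set $Y$ has an infinite subset $H$ such that $\varphi$ holds either for all infinite subsets of $H$ or for none.
\end{Theorem}

\section{Segments and their embeddings}\label{sec:segments}

From now on we fix a wqo $Q$ and a sequence $(u_i)_{i\in\N}$ of non-empty transfinite sequences $u_i\colon L_i\to Q$ with finite range. We place their domains one after another and add a greatest element:
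\[
L=L_0+L_1+L_2+\dots+\{\infty\}.
\]
This is a well-order, since an infinite descending sequence would eventually stay in one summand. Let $w\colon L\setminus\{\infty\}\to Q$ be the function that agrees with $u_i$ on $L_i$.

\begin{Definition}
($\aca$) A \emph{segment} is a non-empty interval $I=[a,b)$ of $L$ that is contained in some $L_i$. We call $b$ its \emph{end}, and the segments $[c,b)$ with $a\leq c<b$ its \emph{tails}. For segments $K$ and $I$, we write $K\sqsubset I$ if $K\subseteq I$ and the end of $K$ is smaller than that of $I$. We write $I=I_1+\dots+I_r$ if $I$ is the union of the consecutive segments $I_1,\dots,I_r$.
\end{Definition}

We code $[a,b)$ by the pair $(a,b)$, and we write $I\preceq J$ for $w{\restriction}I\preceq w{\restriction}J$. Each $L_i$ is a segment, and $w$ takes finitely many values on every segment.

\begin{Lemma}\label{lem:greedy}
($\atr$)
\begin{enumerate}
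\item The relation $\preceq$ on segments exists as a set.
\item If $I$ has no greatest element and $I\not\preceq J$, then $K\not\preceq J$ for some $K\sqsubset I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We define $e_{a,c}(x)$, for $a\leq x<\infty$ and $c<\infty$, by arithmetical transfinite recursion on $x$, simultaneously for all $a$ and $c$. It is the least $y\in[c,\infty)$ such that
\[
w(x)\leq_Q w(y)\qquad\text{and}\qquad e_{a,c}(z)<y\ \text{ for all }z\in[a,x),
\]
and it is $\infty$ if there is no such $y$. For segments $[a,b)$ and $[c,d)$ we then have
\begin{equation}\label{eq:greedy}
[a,b)\preceq[c,d)\iff e_{a,c}(x)<d\ \text{ for all }x\in[a,b).
\end{equation}
Indeed, if the right side holds, then $e_{a,c}$ restricts to an embedding. Conversely, if $h$ is any embedding, then $e_{a,c}(x)\leq h(x)<d$ by transfinite induction on $x\in[a,b)$. The right side of \eqref{eq:greedy} is arithmetical, which proves (1).

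For (2), let $I=[a,b)$ and $J=[c,d)$. By \eqref{eq:greedy} there is $x\in I$ with $e_{a,c}(x)\geq d$. The successor $x'$ of $x$ lies in $I$, so $K=[a,x')\sqsubset I$. By \eqref{eq:greedy} again, $K\not\preceq J$.
\end{proof}

Below, ``arithmetical'' allows this set $\preceq$ as a parameter. Clearly $\preceq$ is a quasi-order that extends inclusion. It also respects finite sums: if $I=I_1+\dots+I_r$ and $I_j\preceq J_j\subseteq J$ for all $j$, where each $J_j$ lies wholly before $J_{j+1}$, then $I\preceq J$. To see this, take the union of the embeddings given by \eqref{eq:greedy}.

\begin{Definition}
($\atr$) A segment is \emph{indecomposable} if it embeds into each of its tails. A set $S$ of segments is \emph{regular} if it is closed under taking subsegments and each of its members has an indecomposable tail.
\end{Definition}

Singletons are indecomposable. No other indecomposable segment has a greatest element, since it would then embed into a singleton.

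\begin{Lemma}\label{lem:step}
($\atr$) Let $S$ be regular, and let $P$ be the set of its indecomposable members. Then every member of $S$ is a finite sum of members of $P$. Moreover, there is a function $s\colon P\times P\to P$ such that, for all $I,J\in P$:
\begin{enumerate}
\item[(a)] if $I$ is a singleton, then $s(I,J)=I$;
\item[(b)] if $I$ is not a singleton, then $s(I,J)\sqsubset I$;
\item[(c)] if $I$ is not a singleton and $I\not\preceq J$, then $s(I,J)\not\preceq J'$ for all $J'\sqsubset J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Removing an indecomposable tail from a member of $S$ leaves either nothing or a member of $S$ with a smaller end. The first claim thus follows by arithmetical transfinite induction on the end.

Conditions (a)--(c) are arithmetical, so it is enough to find a suitable value for each pair $(I,J)$. If $I$ is a singleton or $I\preceq J$, then $\{\min I\}$ will do. Otherwise, Lemma \ref{lem:greedy} gives $K\sqsubset I$ with $K\not\preceq J$. Write $K=K_1+\dots+K_r$ with summands in $P$, and let $j$ be largest such that
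\[
K_j+\dots+K_r\not\preceq J.
\]
We show that $K_j$ is a suitable value. Certainly $K_j\sqsubset I$. Suppose that $K_j\preceq J'\sqsubset J$, and let $T$ be the tail of $J$ that starts at the end of $J'$. If $j<r$, then the choice of $j$ and the indecomposability of $J$ give $K_{j+1}+\dots+K_r\preceq J\preceq T$. So, whether $j<r$ or $j=r$, we get $K_j+\dots+K_r\preceq J$, a contradiction.
\end{proof}

\section{Regular sets of segments are well quasi-ordered}\label{sec:regular}

We begin with the lemma through which the hypotheses on $Q$ and on the ranges enter the proof.

\begin{Lemma}\label{lem:ramsey}
($\atr$) Let $t\colon[\N]^\omega\to\N$ and $g\colon[\N]^\omega\to Q$ be continuous. Suppose that, for each $n$, the map $g$ takes finitely many values on the sets with minimum $n$. Then there is $X$ with
\[
t(X)\leq t(X^-)\qquad\text{and}\qquad g(X)\leq_Q g(X^-).
\]
\end{Lemma}

\begin{proof}
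Consider the three conditions
\[
t(X)>t(X^-),\qquad g(X)>g(X^\circ),\qquad g(X)<g(X^\circ),
\]
where $<$ is the usual order of $\N$. By the open Ramsey theorem, applied three times, there is $H$ on whose infinite subsets each condition has a constant truth value. All three values are ``false''. Otherwise one of the sequences
\[
t(H),\ t(H^-),\ t(H^{--}),\ \dots\qquad\text{and}\qquad g(H),\ g(H^\circ),\ g(H^{\circ\circ}),\ \dots
\]
would be strictly decreasing, or the second would be strictly increasing. The former is impossible in $\N$, and the latter is impossible because $H,H^\circ,H^{\circ\circ},\dots$ have the same minimum. So $t(X)\leq t(X^-)$ and $g(X)=g(X^\circ)$ for all infinite $X\subseteq H$.

Let $H_i=\{h_i,h_{i+1},\dots\}$, where $h_0<h_1<\dots$ enumerates $H$. As $Q$ is a wqo, there are $i<j$ with $g(H_i)\leq_Q g(H_j)$. The set $X=\{h_i\}\cup H_j$ arises from $H_i$ by deleting the second element $j-i-1$ times. Hence $g(X)=g(H_i)\leq_Q g(H_j)=g(X^-)$.
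\end{proof}

\begin{Proposition}\label{prop:regular}
($\atr$) Every regular set of segments is a wqo under $\preceq$.
\end{Proposition}

\begin{proof}
Let $S$ be regular, and take $P$ and $s$ from Lemma \ref{lem:step}. The members of $S$ are finite sums of members of $P$, and $\preceq$ respects finite sums. By Higman's Lemma, it therefore suffices to show that $P$ is a wqo.

Suppose that $(A_n)_{n\in\N}$ is a bad sequence in $P$. For each infinite set $X$, put
\[
I_0(X)=A_{\min X},\qquad I_{k+1}(X)=s\bigl(I_k(X),\,I_k(X^-)\bigr).
\]
Since $I_k(X)$ depends only on the first $k+1$ elements of $X$, this is an ordinary recursion on finite sequences. By (a) and (b), we have $I_{k+1}(X)\sqsubset I_k(X)$ until a singleton is reached, and from then on nothing changes. The ends cannot decrease forever, so a singleton is reached. Let $t(X)$ be the least $k$ for which $I_k(X)$ is a singleton, and let $g(X)$ be the value of $w$ at its element.

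The maps $t$ and $g$ are continuous: both are read off the shortest prefix of $X$ on which the recursion yields a singleton. Also, $g(X)$ is one of the finitely many values of $w$ on $A_{\min X}$. Lemma \ref{lem:ramsey} thus gives $X$ with $t(X)\leq t(X^-)$ and $g(X)\leq_Q g(X^-)$. For this $X$, we show by induction that
\begin{equation}\label{eq:bad}
I_k(X)\not\preceq I_k(X^-)\qquad\text{for all }k\leq t(X).
\end{equation}
For $k=0$ this holds because $(A_n)$ is bad. Assume it for some $k<t(X)$. Since $t(X)\leq t(X^-)$, neither $I_k(X)$ nor $I_k(X^-)$ is a singleton. So $I_{k+1}(X^-)\sqsubset I_k(X^-)$ by (b), and then $I_{k+1}(X)\not\preceq I_{k+1}(X^-)$ by (c).

Now let $k=t(X)$. Then $I_k(X)$ is a single point with value $g(X)$, while $I_k(X^-)$ contains a point with value $g(X^-)$. As $g(X)\leq_Q g(X^-)$, this contradicts \eqref{eq:bad}.
\end{proof}

\section{Sequences with finite range}\label{sec:main}

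It remains to see that regularity is automatic, and for this we use Proposition \ref{prop:regular} itself.

\begin{Lemma}\label{lem:tails}
($\atr$) Every segment has an indecomposable tail.
\end{Lemma}

\begin{proof}
Otherwise, since the property is arithmetical, there is a counterexample $I$ whose end $b$ is least. The set $S$ of all segments with end smaller than $b$ is then regular, and so it is a wqo by Proposition \ref{prop:regular}.

No tail of $I$ is indecomposable. We can therefore choose tails $T_0\supseteq T_1\supseteq\cdots$ of $I$ with $T_n\not\preceq T_{n+1}$ for all $n$. None of them has a greatest element, as this would give $I$ a singleton tail. By Lemma \ref{lem:greedy}, there are segments $K_n\sqsubset T_n$ with $K_n\not\preceq T_{n+1}$, and these belong to $S$. For $n<m$ we have $K_m\subseteq T_{n+1}$, and hence $K_n\not\preceq K_m$. So $(K_n)_{n\in\N}$ is a bad sequence in $S$, a contradiction.
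\end{proof}

\begin{Theorem}\label{thm:main}
($\atr$) Let $Q$ be a wqo, and let $(u_i)_{i\in\N}$ be a sequence of transfinite sequences over $Q$, each with finite range. Then $u_i\preceq u_j$ for some $i<j$.
\end{Theorem}

\begin{proof}
If some $u_i$ is empty, then $u_i\preceq u_{i+1}$. Otherwise we are in the setting of Section \ref{sec:segments}. The set of all segments is regular by Lemma \ref{lem:tails}, and so it is a wqo by Proposition \ref{prop:regular}. In particular $L_i\preceq L_j$ for some $i<j$, which means that $u_i\preceq u_j$.
\end{proof}

As in \cite{ps}, known results supply the converse.

\begin{Corollary}
Over $\rca$, the statement of Theorem \ref{thm:main} is equivalent to $\atr$.
\end{Corollary}

\begin{proof}
The statement includes Higman's Lemma, which implies $\aca$ \cite{clote}. For a one-element $Q$, it says that in any sequence of well-orders some term embeds into a later one. By Shore \cite{shore}, this implies $\atr$ over $\rca$ with $\Sigma^0_2$-induction (see \cite{freund-manca} on the base theory), and hence over $\aca$.
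\end{proof}

\begin{Remark}
The countability of $L$ served only to code segments by numbers, and no step depends on the cofinality of a segment. Moreover, $Q$ can always be replaced by the union of the ranges of the $u_i$, which is countable. Read in $\mathsf{ZFC}$, Sections \ref{sec:segments}--\ref{sec:main} therefore prove the theorem of \cite{nw65} for arbitrary wqo's and arbitrary ordinal lengths.
\end{Remark}

\end{document}
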